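\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\otyp}{\mathsf{o}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\ch}[1]{{\oplus}\langle#1\rangle}
\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\rep}[1]{\kw{repeat}\ #1\ \kw{do}\ }
\newcommand{\tr}{\kw{tr}}
\newcommand{\Gt}{\kw{Gt}}
\newcommand{\Chk}{\kw{Check}}
\newcommand{\Pow}{\mathit{Pow}}
\newcommand{\Few}{\mathit{Few}}
\newcommand{\Col}{\mathit{Col}}
\newcommand{\id}{\mathrm{id}}

\title{Elementary Languages Are Intersections\\ of Three Higher-Order Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a language is decidable in elementary time if and only if it is the
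intersection of three languages generated by higher-order grammars.
No encoding, padding, or homomorphism is involved.
In particular, the Boolean closure of the higher-order languages is exactly
\textsf{ELEMENTARY}.

A single grammar is already almost enough: over an alphabet with at least two letters,
every elementary language becomes a higher-order language after adding a set of words of
density zero. Over a one-letter alphabet two grammars suffice for the intersection, and one
grammar suffices after adding $N^{o(1)}$ words of length at most $N$.

The proof builds on a recent idea of Uezato (2026), who obtained higher-order languages that
are complete for $m$\textsf{-EXPTIME}.
\end{abstract}

\section{Introduction}

In a higher-order grammar~\cite{Damm,KS}, nonterminals are simply typed and may be applied
to functions. Such grammars model the control flow of higher-order programs, and their
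algorithmic theory is well developed. For grammars of order $n$, nonemptiness and model
checking against finite automata are decidable in $n$-fold exponential
time~\cite{Ong,Parys}. It follows that every higher-order language is \emph{elementary},
that is, decidable in time bounded by a tower of exponentials of fixed height.
This paper asks how far this implication is from being an equivalence.

The converse fails. Higher-order languages are closed under erasing homomorphisms, and
homomorphic images of elementary languages can be undecidable. We show that it fails only
narrowly. Every elementary language $L$ can be written as $L_0\cap L_1\cap L_2$, where each
$L_t$ is a higher-order language over the same alphabet, and exceeds $L$ only by a
negligible set of words. Thus three intersected grammars define the square-free words, the
primes written in any base, and the true sentences of Presburger arithmetic. A single grammar
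generates all the words $a^q$ with $q$ prime, and only $N^{o(1)}$ other words of length at
most $N$.

For a long time the known results pointed in the opposite direction. Languages of
\emph{safe} grammars, of any order, are context-sensitive~\cite{IM}, hence so are their
intersections. Without safety, context-sensitivity was proved for word grammars of order at
most three~\cite{KIT,AK}. Iterated pushdown automata were known to reach all of
\textsf{ELEMENTARY} only with additional features, such as a two-way input
head~\cite{Engelfriet}. The picture changed with the work of Uezato~\cite{Uezato}, who
constructed, for every $m\geq1$, an unsafe grammar of order at most $m+5$ whose language is
$m$\textsf{-EXPTIME}-complete. That result determines the power of higher-order languages up
to reductions. Ours concerns the languages themselves.

It is instructive to compare with context-free grammars. There, intersections of $k$
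languages form a strict hierarchy~\cite{LW}, and to get a complexity class out of three
intersected languages one applies a length-preserving homomorphism, which gives
nondeterministic linear time~\cite{BG}. For higher-order grammars the hierarchy collapses
to its third level, and this level is itself a complexity class.

We take one essential idea from Uezato~\cite{Uezato}. A grammar can keep a \emph{pool} of
items, and can repeatedly rebuild it by selecting from the old pool, so that a lost item
never comes back. If a wrong step of a simulated computation forces a loss, then a complete
list of items at the end of the output, called an audit, certifies the computation. The
representation of pools by selectors is also his. In our setting there is no room for an
audit, because the output has to be exactly the given word, which may be $a^n$, or a prefix
of the Thue--Morse word, or a random word. Moreover, we have to control the outputs of all
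incorrect derivations. Our contribution is a way of doing both for all words.

\section{Preliminaries}

We write $[k]$ for $\{0,\dots,k-1\}$, and we let $\exp_0(x)=x$ and
$\exp_{k+1}(x)=2^{\exp_k(x)}$. A language is \emph{elementary} if it is decidable in time
$O(\exp_k(n))$ for some $k$.

Fix a finite alphabet $\Sigma$ and a letter $a\in\Sigma$. Positions in words are numbered
from $0$. A word $v$ has \emph{period} $d$ if $v[x]=v[x+d]$ whenever both sides are
defined. It is \emph{$\ell$-free} if it has no factor $u^\ell$ with $u\neq\eps$. The $i$-th
\emph{$\lambda$-block} of $v$ is the factor of length $\lambda$ starting at position
$i\lambda$.

\paragraph{Grammars.}
Types are built from a ground type $\otyp$ using $\to$. Terms are built by application from
typed nonterminals, typed variables, letters $c\in\Sigma$ of type $\otyp\to\otyp$, and an end
marker $\kw{e}$ of type $\otyp$. In addition, for $k\geq0$ terms $T_1,\dots,T_k$ of type
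$\otyp$ we have their \emph{choice} $\ch{T_1,\dots,T_k}$, of type $\otyp$. A
\emph{higher-order grammar} has finitely many nonterminals, including a starting one of type
$\otyp$. Each nonterminal $X$ has a rule $X\,y_1\dots y_k\to R$, with both sides of type
$\otyp$, where $R$ uses no variables other than $y_1,\dots,y_k$. We do not assume safety.

Words generated by closed terms of type $\otyp$ are defined inductively:
\begin{itemize}
\item $\kw{e}$ generates $\eps$, and $c\,T$ generates $cw$ if $T$ generates $w$;
\item $\ch{T_1,\dots,T_k}$ generates $w$ if some $T_i$ does;
\item $X\,T_1\dots T_k$ generates $w$ if $R[T_1/y_1,\dots,T_k/y_k]$ does.
\end{itemize}
A \emph{higher-order language} is the set of words generated by the starting nonterminal of
a grammar. These languages include the finite ones, and are closed under union.

\paragraph{Programs.}
We describe our grammars as nondeterministic programs over a finite alphabet
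$\Gamma\supseteq\Sigma$. A program has \emph{word variables}, ranging over $\Gamma^*$, and
\emph{pools}, ranging over finite sets of $k$-tuples of words, where $k$ is fixed for the
program. The atomic commands are
\[
  \kw{skip},\qquad x:=e,\qquad S:=\emptyset,\qquad S:=S',\qquad
  \kw{add}(S,x_1,\dots,x_k),\qquad \kw{pick}(S,x_1,\dots,x_k).
\]
Here $e$ is a concatenation of letters and word variables, and $\kw{add}$ inserts a tuple
into $S$. The command $\kw{pick}$ assigns an arbitrary element of $S$ to the distinct
variables $x_1,\dots,x_k$, without removing it from $S$; it blocks if $S$ is empty. Commands
are combined by composition $P;Q$, choice $P+Q$, arbitrary iteration $P^*$, and loops
$\kw{for}\ y\ \kw{do}\ (P_c)_{c\in\Gamma}$. When $y=c_1\dots c_n$, the loop executes
$P_{c_1};\dots;P_{c_n}$. If all $P_c$ equal $P$, we write $\rep{y}P$. Notice that there are
no tests.

A \emph{run} is a finite execution that reaches the end of the command. The \emph{language}
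of a program is the set of final values of a variable $\mathit{out}$, over all runs that
start with empty words and empty pools. In our programs these values belong to $\Sigma^*$.

The \emph{dependency graph} of a program has an edge from every variable read by an atomic
command to every variable written by it; for $S:=S'$ we take edges in both directions.
Moreover, for every loop over $y$, it has a \emph{strict} edge from $y$ to every variable
written inside the loop. A program is \emph{stratified} if no cycle contains a strict edge.
The next lemma is a routine use of Church encodings and continuations, and we prove it in
Appendix~\ref{app}.

\begin{lemma}\label{compile}
The language of a stratified program is a higher-order language.
\end{lemma}

\paragraph{Arithmetic.}
A number is stored as a word of that length, so addition is concatenation. We use the
following macros, each time with fresh auxiliary variables:
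\begin{align*}
 z:=x\cdot y &\quad\text{is}\quad z:=\eps;\ \rep{x}z:=zy,\\
 z:=2^x &\quad\text{is}\quad z:=a;\ \rep{x}z:=zz \qquad\text{(and similarly for $3^x$)},\\
 z:=x-1 &\quad\text{is}\quad z:=\eps;\ u:=\eps;\ \rep{x}(z:=u;\ u:=ua),\\
 z:=x! &\quad\text{is}\quad z:=a;\ i:=\eps;\ \rep{x}(i:=ia;\ u:=i\cdot z;\ z:=u),\\
 (u,v):=\kw{split}(x) &\quad\text{is}\quad u:=\eps;\ v:=\eps;\ \rep{x}((u:=ua)+(v:=va)).
\end{align*}
The last macro guesses numbers with $u+v=x$. In the same way we can compute
$\sum_{i<x}f(i)$ for an already available function $f$, raise a word to a given power, and
guess a word from $\Sigma^*$ of a given length, or of at most a given length. Each macro is
stratified and does not modify its arguments. Thus, for the purposes of stratification, it
behaves like strict edges from its arguments to its results. We can subtract constants, but
we never subtract one variable from another.

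\section{Transformation}\label{sec:transformation}

We transform a Turing machine working in elementary time into three grammars, and obtain
the following theorem.

\begin{theorem}\label{main}
A language $L\subseteq\Sigma^*$ is elementary if and only if there are higher-order
languages $L_0,L_1,L_2\subseteq\Sigma^*$ such that $L=L_0\cap L_1\cap L_2$. Moreover, they
can be chosen so that for every $t\in\{0,1,2\}$:
\begin{enumerate}
\item if $|\Sigma|\geq2$, then $L_t\setminus L$ contains $o(|\Sigma|^n)$ words of length $n$;
\item if $|\Sigma|=1$, then $L_t\setminus L$ contains at most $N^{o(1)}$ words of length at
  most $N$, and already $L=L_0\cap L_1$.
\end{enumerate}
\end{theorem}

\begin{corollary}
Both the closure of higher-order languages under intersection and their Boolean closure are
equal to \textup{\textsf{ELEMENTARY}}. Some higher-order language over a one-letter alphabet
is not context-sensitive.
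\end{corollary}

\begin{proof}
Elementary languages are closed under Boolean operations, which gives the first part. For
the second part take, by diagonalization, an elementary $L\subseteq a^*$ that is not
context-sensitive. Context-sensitive languages are closed under intersection, so one of
$L_0,L_1$ is not context-sensitive.
\end{proof}

\paragraph{Intuitions.}
A program cannot test whether $X>\rho$, but it can make a false claim costly. Let $g$ be a
fast-growing function, and suppose that a pool holds $M=g(\rho+1)$ items. We replace the
pool by the results of $g(X)$ picks. If $X>\rho$, then all items can be kept. Otherwise at
most $r=g(\rho)$ items remain. From this single operation we build a command that ``checks''
any elementary property: when the property fails, all but $r$ items are lost. The task is to
make such a loss visible in the output, without adding anything to the output.

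Suppose first that we want to output a word that contains a high power. We fill the pool
with the pairs $(i,\bar\imath)$ such that $i+\bar\imath=M-1$. After the check we pick a pair
for every $j\in[M]$, and we sum the numbers $i^2+2\bar\imath j$. For fixed $j$, this number
is smallest exactly when $i=j$. For example, if $M=3$, then the picks $(0,2),(1,1),(2,0)$
give $0+3+4=7$, while without the pair $(1,1)$ the sum is at least $8$. The exponent of the
power is a tower of exponentials applied to a linear function of this sum. Any mistake then
makes the output enormously longer, and puts its length in a sparse set. Different grammars
use disjoint sets.

For a word without high powers, we put its first $M$ blocks into the pool, and after the
check we print $M$ picks in their place. If the check has failed, the output starts with at
most $r$ different blocks. The three grammars use slightly different block lengths, and a
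word can have few blocks of two such lengths only if some block is nearly periodic, which we
can forbid.

One difficulty remains: even after a successful check, the last picks may come in a wrong
order, or with repetitions. To deal with it, we attach to each block two more factors, taken
from other places of the word. Wrong picks then change these places as well. There are very
many ways of choosing the places, and few ways of picking wrongly. So, for a suitable
coloring of words, grammar number $t$ can choose places for which all wrong outputs have
color $t$. That the places are well chosen is again an elementary property, and it becomes a
part of the check.

\paragraph{Formal definition.}
Let $g(x)=2^{3^x}$ and $E(x)=\exp_5(x)$. With a number $\rho$ we associate the parameters
\begin{gather*}
 r=g(\rho),\qquad M=g(\rho+1)=r^3,\qquad \ell=E(\rho),\qquad p=(M^4)!,\qquad
 h=p\ell,\qquad b=2h,\\
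 \varphi_\rho=M(3b+M^2+2),\qquad
 N_\rho=\sum_{\sigma=0}^{\rho}\bigl(\varphi_\sigma+E(\sigma+1)\bigr).
\end{gather*}
All of them can be computed from $\rho$ by our macros. Taking logarithms repeatedly, we see
that for $\rho\to\infty$
\begin{equation}\label{small}
 M^{M^M}=\ell^{o(1)},\qquad p=\ell^{o(1)},\qquad E(\rho)=E(\rho+1)^{o(1)}.
\end{equation}
By the prime number theorem $\operatorname{lcm}(1,\dots,B)=e^{(1+o(1))B}$, so we can fix
$\rho_1$ such that
\begin{equation}\label{lcm}
 \operatorname{lcm}(1,\dots,B)>2\cdot2^{B}+2\qquad\text{for all }B\geq\rho_1.
\end{equation}
We also fix $\rho_0\geq4g(\rho_1+1)^3+2$, depending only on $\Sigma$, such that all
$\rho\geq\rho_0$ satisfy Lemma~\ref{coloring} below, as well as
\begin{equation}\label{large}
 3Mh(2\ell^2+1)\leq\ell^4,\qquad \ell^5\leq E(\rho+1)\leq N_\rho,\qquad
 N_{\rho+1}\leq E(\rho+3).
\end{equation}
A word $w$ is \emph{long} if $|w|\geq N_{\rho_0}$. Its \emph{scale} is then the number $\rho$
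with $N_\rho\leq|w|<N_{\rho+1}$. When we speak about a long word, the parameters refer to
its scale, unless said otherwise.

\paragraph{The check.}
A \emph{counter program} has counters, initially $0$, and instructions $c:=0$,
$\kw{inc}\ c$, $\kw{dec}\ c$, $\kw{test}\ c=d$, and $\kw{skip}$. They are combined by
composition, choice, iteration, and loops over read-only word variables. A failed test
blocks, and so does decrementing $0$. A run is \emph{$B$-bounded} if no counter ever exceeds
$B$.

Suppose that a program has a variable $\rho$ and a pool $S$, and let $B_k=\exp_k(\rho)$. By
induction on $k$ we define a command $\Gt_k(X)$, meant as the claim $X>B_k$, and a
translation of counter programs $C$ to commands $\langle C\rangle_k$. Every occurrence of
these commands has its own auxiliary variables. The command $\Gt_0(X)$ is
\[
 S':=\emptyset;\ \ \rep{g(X)}(\kw{pick}(S,\vec x);\ \kw{add}(S',\vec x));\ \ S:=S'.
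\]

In $\langle C\rangle_k$, a counter is a pair of numbers $(c,\bar c)$ with $c+\bar c=B_k$.
It is set to $(0,B_k)$ at the beginning, and by the instruction $c:=0$. For
$\gamma,\delta\in\{0,1\}$, to \emph{claim} that $c+\gamma\leq d+\delta$ means to execute
\[
 \Gt_k\bigl(d+\bar c+\delta+(1-\gamma)\bigr).
\]
The argument is at most $2B_k+2$, and it exceeds $B_k$ exactly when the claim is true. An
equality is claimed as two inequalities. We translate $\kw{test}\ c=d$ to the claim $c=d$.
We translate $\kw{inc}\ c$ to $(c',\bar c'):=\kw{split}(B_k)$, followed by the claim
$c'=c+1$, and by copying $(c',\bar c')$ to $(c,\bar c)$. For $\kw{dec}\ c$ we claim $c=c'+1$
instead. The remaining structure of $C$ is kept.

The command $\Gt_{k+1}(X)$ guesses $Z\leq B_{k+1}+1$, computes $Y=B_{k+1}+1+Z$, and executes
$\langle C\rangle_k$, where $C$ is the following counter program:
\begin{gather*}
 \rep{B_k}\bigl(\kw{inc}\ q;\ \kw{res}(c,X);\ \kw{res}(d,Y);\ \kw{test}\ c=d\bigr),
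 \qquad\text{where}\\
 \kw{res}(c,X)\quad\text{is}\quad
 c:=0;\ \rep{X}\bigl(\kw{inc}\ c;\ (\kw{skip}+(\kw{test}\ c=q;\ c:=0))\bigr).
\end{gather*}

Consider now an elementary language $K\subseteq\Gamma^*$. There is a counter program $C_K$,
reading a variable $z$, which has a run if and only if $z\in K$, and which then has a run
bounded by an elementary function of $|z|$. Indeed, one loop over $z$ stores $z$ in a
counter, in base $|\Gamma|+1$. Then we simulate a Turing machine in the usual way, with the
two halves of the tape stored as numbers~\cite{Minsky}. By Kleene's theorem, the finite
control can be written using composition, choice, and iteration. Given also an elementary
function $f$, we define
\[
 \Chk_K(z)=\langle C_K\rangle_k,
\]
where $k$ is so large that, for all $\rho$, every $z\in K$ with $|z|\leq f(\rho)$ has a
$B_k$-bounded run. We call $f$ the \emph{length bound} of the check.

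\paragraph{Words with a high power.}
Fix an elementary language $L\subseteq\Sigma^*$ and $t\in\{0,1,2\}$. The program $P_t$ works
as follows.
\begin{enumerate}
\item Guess $\rho\geq\rho_1$ and $d\geq0$, and let $y=M(M-1)(4M-5)+3d+t$.
\item Guess $x,u,z\in\Sigma^*$ of lengths at most $E(y+5)$, with $u\neq\eps$, and let
  $w=x\,u^{E(y)}z$.
\item Repeat $M$ times: add to $S$ a pair obtained by $\kw{split}(M-1)$.
\item Execute $\Chk_L(w)$, with the length bound $E(4g(\rho+2)^3+5)$.
\item For every $j\in[M]$ pick a pair $(i_j,\bar\imath_j)$ from $S$, and let
  $y'=6\sum_{j\in[M]}(i_j^2+2\bar\imath_jj)+3d+t$.
\item Output $x\,u^{E(y')}z$.
\end{enumerate}

\paragraph{Colors.}
Let $m=6Mh\ell^2$. We view a word $s\in\Sigma^m$ as consisting of $2\ell^2$ \emph{regions}
of length $3Mh$. A \emph{$t$-option} consists of a region $\alpha$ in the first half, a
region $\beta$ in the second half, and natural numbers $o,o'$ with $t+o+o'=M^2+2$. Given an
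option and a function $\pi\colon[M]\to[M]$, we define $s_\pi$ as follows. Simultaneously for
all $i\in[M]$, we replace the $i$-th $(b+o)$-block of region $\alpha$ by its $\pi(i)$-th
$(b+o)$-block, and we do the same with the $(b+o')$-blocks of region $\beta$. The following
lemma is proved in Section~\ref{sec:correctness}.

\begin{lemma}\label{coloring}
For every sufficiently large $\rho$ there is a partial function
$\chi_\rho\colon\Sigma^m\rightharpoonup\{0,1,2\}$, defined on at most a $6/M$ fraction of
$\Sigma^m$, with the following property. For every $\ell$-free $s\in\Sigma^m$ and every
$t\in\{0,1,2\}$ there is a $t$-option such that $\chi_\rho(s_\pi)=t$ for all $\pi\neq\id$.
\end{lemma}

As $\chi_\rho$ we take the lexicographically first such function. The \emph{signal} of a long
word is its factor of length $m$ starting at position $3Mh$. By~\eqref{large}, it lies within
the first $\ell^4$ letters. Let $\Col_t$ be the set of long words whose signal is mapped by
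$\chi_\rho$ to $t$, and which are $\ell$-free after removing the first $\ell^4$ letters.

\paragraph{Words without high powers.}
A word of length at least $h$ is \emph{irregular} if its prefix of length $h$ does not have
period $p$. Such a prefix is exactly a word $v_1\,c\,v_2\,c'\,v_3$, where $c\neq c'$ are
letters, $|v_2|=p-1$, and $|v_1|+|v_3|=p(\ell-1)-1$. Hence, if $|\Sigma|\geq 2$, a program
can guess an arbitrary irregular word of length $b+t=2h+t$.

A \emph{$t$-layout} of scale $\rho\geq\rho_0$ consists of words $U,V,W$ and of triples of
words $(X_i,Y_i,Z_i)$ for $i\in[M]$, all over $\Sigma$. We require that every $X_i$ is
irregular, that for some natural numbers $o,o'$ with $t+o+o'=M^2+2$ we have
\[
 |X_i|=b+t,\qquad|Y_i|=b+o,\qquad|Z_i|=b+o'\qquad\text{for all }i\in[M],
\]
and that $N_\rho\leq\varphi_\rho+|UVW|<N_{\rho+1}$. For $\pi\colon[M]\to[M]$ the layout
defines the word
\[
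 w_\pi=X_{\pi(0)}\cdots X_{\pi(M-1)}\ U\ Y_{\pi(0)}\cdots Y_{\pi(M-1)}\ V\
       Z_{\pi(0)}\cdots Z_{\pi(M-1)}\ W.
\]
All these words have length $\varphi_\rho+|UVW|$, and thus scale $\rho$. The layout is
\emph{valid} if $w_\id\in L$ and $w_\pi\in\Col_t$ for all $\pi\neq\id$. Its \emph{code} is
the list $X_0,Y_0,Z_0,X_1,\dots,Z_{M-1},U,V,W$, separated by a letter $\#\notin\Sigma$. Let
$K_t$ be the set of codes of valid $t$-layouts; it is elementary by Lemma~\ref{Kelem} below.
The program $Q_t$, defined when $|\Sigma|\geq2$, works as follows.
\begin{enumerate}
\item Guess $\rho\geq\rho_0$, and let $(o,o'):=\kw{split}(M^2+2-t)$.
\item Repeat $M$ times: guess a triple as in the definition of a layout, add it to $S$, and
  append it to a variable $z$.
\item Guess $n'<\varphi_{\rho+1}+E(\rho+2)$. Guess $U,V,W$ of total length
  $N_{\rho-1}+E(\rho+1)+n'$, and append them to $z$.
\item Execute $\Chk_{K_t}(z)$, with the length bound $2N_{\rho+1}$.
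\item Repeat $M$ times: pick a triple from $S$, and append its components to three variables
  $\hat X,\hat Y,\hat Z$, respectively.
\item Output $\hat X\,U\,\hat Y\,V\,\hat Z\,W$.
\end{enumerate}
By the definition of $N_\rho$, the length guessed in Step~3 ranges exactly over
$[N_\rho-\varphi_\rho,\,N_{\rho+1}-\varphi_\rho)$. So the possible values of $z$ after Step~3
are exactly the codes of $t$-layouts of scale $\rho$.

Finally, $L_t$ is the union of the language of $P_t$, the language of $Q_t$ (if
$|\Sigma|\geq2$), and the finite set of words of $L$ that are not long.

\section{Complexity}

We first prove the easy direction of Theorem~\ref{main}. Then we verify that the
transformation gives grammars, and we count the unwanted words that they may generate.

\begin{lemma}\label{upper}
Every higher-order language is elementary.
\end{lemma}

\begin{proof}
Read a grammar of order $n$ as a recursion scheme, in which $\oplus$ is a tree constructor.
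The grammar generates $w$ if and only if the tree of the scheme has a finite branch that
spells $w\,\kw{e}$ when the nodes $\oplus$ are skipped. This can be tested by a reachability
automaton with $O(|w|)$ states, and model checking of order-$n$ schemes against such automata
is in $n$\textsf{-EXPTIME}~\cite{Ong,Parys}.
\end{proof}

\begin{lemma}\label{Kelem}
The language $K_t$ is elementary.
\end{lemma}

\begin{proof}
Given a potential code $z$, we find $\rho\leq|z|$ from the number of its letters that belong
to $\Sigma$. All parameters are elementary in $\rho$. We find $\chi_\rho$ by exhaustive
search, and we inspect all $M^M$ words $w_\pi$.
\end{proof}

\begin{lemma}\label{strat}
The programs $P_t$ and $Q_t$ are stratified, so $L_t$ is a higher-order language.
\end{lemma}

\begin{proof}
Replace every arithmetic macro by strict edges from its arguments to its results, and list
the variables as follows. We start with $\rho$ and all the parameters, including the numbers
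$B_j$. Next come the other word variables defined before the check, in the order in which
they are computed. Then, for $j=k,k-1,\dots,0$, we put one group with all counters of the
translations $\langle\cdot\rangle_j$, followed by the arguments of the commands $\Gt_j$ and
by the numbers $Z,Y$ (or $g(X)$, if $j=0$) computed by these commands. Then we put one group
with all pools and all variables $\vec x$ of the commands $\Gt_0$. We end with the variables
defined after the check, in the order in which they are computed.

An edge that does not go forward in this list is either a self-loop coming from an
assignment, or lies inside one of the groups. Such an edge is not strict, since a counter of
level $j$ influences only loops inside $\Gt_j$, and no loop ranges over a variable $\vec x$.
Thus no cycle has a strict edge, and we can use Lemma~\ref{compile}.
\end{proof}

Beside $\Col_t$, unwanted outputs will belong to the following two sets:
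\begin{itemize}
\item $\Pow_t$ consists of the words $x\,u^{E(y)}z$ such that $y\geq6$, $y\equiv t\pmod 3$,
  $u\neq\eps$, and $|x|,|u|,|z|\leq E(y-1)$;
\item $\Few_t$ consists of the long words whose first $M$ blocks of length $b+t$ are all
  irregular and take at most $r$ different values.
\end{itemize}
Let $J_t=\Pow_t\cup\Col_t\cup\Few_t$. This set does not depend on $L$. Notice that the length
$n$ of a word from $\Pow_t$ determines $y$, because
\begin{equation}\label{powlen}
 E(y)\leq n\leq E(y-1)(E(y)+2)<E(y+1).
\end{equation}

\begin{lemma}\label{sparse}
If $|\Sigma|\geq2$, then $J_t$ contains $o(|\Sigma|^n)$ words of length $n$. If $|\Sigma|=1$,
then $\Pow_t$ contains at most $N^{o(1)}$ words of length at most $N$.
\end{lemma}

\begin{proof}
Let $|\Sigma|\geq2$. The scale tends to infinity with $n$. Among words of length $n$, the
fraction of $\Col_t$ is at most $6/M$. The fraction of $\Few_t$ is at most
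$M^2|\Sigma|^{-b}$, because two blocks have to coincide. The number of words in $\Pow_t$ is
at most $|\Sigma|^{3E(y-1)+3}$, where $E(y-1)=n^{o(1)}$ by~\eqref{small}
and~\eqref{powlen}.

Let $|\Sigma|=1$, and let $y$ be largest such that $E(y)\leq N$. Then $\Pow_t$ has at most
$y\cdot(E(y-1)+1)^3=N^{o(1)}$ words of length at most $N$.
\end{proof}

\section{Correctness}\label{sec:correctness}

It remains to prove that $L\subseteq L_t\subseteq L\cup J_t$, and that
$J_0\cap J_1\cap J_2=\emptyset$. We treat the check first, and then the two programs.

\paragraph{The check.}
The only commands of the check that modify $S$ are the commands $\Gt_0$, and they replace
$S$ by a subset. So $S$ can only shrink. Apart from $S$, the check modifies only its own
auxiliary variables.

\begin{lemma}\label{check}
Suppose that $\rho\geq\rho_1$, and consider $\Chk_K(z)$ with a length bound $f$.
\begin{enumerate}
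\item If some run ends with $|S|>r$, then $z\in K$.
\item If $z\in K$, $|z|\leq f(\rho)$, and $1\leq|S|\leq M$, then some run leaves $S$
  unchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
Say that a command \emph{certifies} a condition if two things hold. First, the condition is
true whenever some run ends with $|S|>r$. Second, if the condition is true and
$1\leq|S|\leq M$, then some run leaves $S$ unchanged. We prove by induction on $k$ that
\begin{itemize}
\item[(a$_k$)] for $X\leq2B_k+2$, the command $\Gt_k(X)$ certifies that $X>B_k$;
\item[(b$_k$)] the command $\langle C\rangle_k$ certifies that $C$ has a $B_k$-bounded run.
\end{itemize}
The lemma then follows from (b$_k$), applied to $C_K$.

For (a$_0$), if $X\leq\rho$, then the new pool results from $g(X)\leq r$ picks. If $X>\rho$,
then there are $g(X)\geq M$ picks, so every element can be kept.

Suppose (a$_k$). If a run of $\langle C\rangle_k$ ends with $|S|>r$, then $|S|>r$ holds after
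every claim made during this run. So all the claims are true, and the run follows a
$B_k$-bounded run of $C$. Conversely, a $B_k$-bounded run of $C$ can be followed by making
only true claims, and each of them can leave $S$ unchanged. This gives (b$_k$).

Suppose (b$_k$), and let $C$ be the counter program used in $\Gt_{k+1}(X)$. Every run of
$\kw{res}(c,X)$ ends with $c\equiv X\pmod q$. The run that resets $c$ whenever possible keeps
$c\leq q$, and ends with $c=X\bmod q$. Thus $C$ has a $B_k$-bounded run if and only if
$X\equiv Y\pmod q$ for all $q=1,\dots,B_k$. Both $X$ and $Y$ are at most
$2B_{k+1}+2=2\cdot2^{B_k}+2$, so by~\eqref{lcm} this is equivalent to $X=Y$. Finally, a
number $Z$ giving $X=Y$ can be guessed if and only if $X>B_{k+1}$. This gives (a$_{k+1}$).
\end{proof}

\paragraph{Words with a high power.}

\begin{lemma}\label{P}
The language of $P_t$ is contained in $L\cup\Pow_t$. It contains every long word of $L$ that
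is not $\ell$-free.
\end{lemma}

\begin{proof}
In every run we have $i_j+\bar\imath_j=M-1$, hence
$i_j^2+2\bar\imath_jj=(i_j-j)^2+2(M-1)j-j^2$. Moreover,
\[
 6\sum_{j\in[M]}\bigl(2(M-1)j-j^2\bigr)=M(M-1)(4M-5).
\]
It follows that $y\equiv y'\equiv t\pmod3$, and that
\[
 y'=y+6\sum_{j\in[M]}(i_j-j)^2 .
\]
If $i_j=j$ for all $j$, then the output is $w$. In this case the pool has $M>r$ elements
after the check, so $w\in L$ by Lemma~\ref{check}. Otherwise $y'\geq y+6$. Then $x,u,z$ have
lengths at most $E(y+5)\leq E(y'-1)$, so the output belongs to $\Pow_t$.

For the second part, let $w\in L$ be a long word of scale $\sigma$, having a factor
$u^{E(\sigma)}$ with $u\neq\eps$. Choose $y\in\{\sigma-2,\sigma-1,\sigma\}$ such that
$y\equiv t\pmod 3$, and write $w=x\,u^{E(y)}z$. By~\eqref{large},
$|w|\leq E(\sigma+3)\leq E(y+5)$. Let $\rho$ be largest such that $4g(\rho+1)^3\leq y$. Then
$\rho\geq\rho_1$ by the choice of $\rho_0$, and $|w|$ satisfies the length bound of Step~4 by
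maximality of $\rho$. For $M=g(\rho+1)$, the number $M(M-1)(4M-5)$ is divisible by $3$ and is
at most $y$, so some $d\geq0$ gives this $y$ in Step~1. We put all $M$ different pairs into
the pool, keep them during the check (Lemma~\ref{check}), and pick $i_j=j$. The output is
$w$.
\end{proof}

\paragraph{Words without high powers.}
We use the following observation twice: to construct the coloring, and to separate the sets
$\Few_t$.

\begin{lemma}\label{shear}
Let $b\leq\lambda<\lambda'\leq b+M^2+2$, let $v$ be a word of length at least $M\lambda'$,
and let $0\leq i<j<M$. Suppose that the $i$-th and $j$-th $\lambda$-blocks of $v$ are equal,
and that its $i$-th and $j$-th $\lambda'$-blocks are equal too. Then these $\lambda'$-blocks
are not irregular.
\end{lemma}

\begin{proof}
Let $A$ be the common $\lambda$-block, $A'$ the common $\lambda'$-block,
$\delta=\lambda'-\lambda$, and $D=(j-i)\delta$. The $i$-th $\lambda'$-block starts $i\delta$
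positions later than the $i$-th $\lambda$-block, and likewise for $j$. Thus, whenever
$x+j\delta<\lambda$, we have
\[
 A'[x]=A[x+j\delta]=A[(x+D)+i\delta]=A'[x+D].
\]
So the prefix of $A'$ of length $\lambda-i\delta$ has period $D$. Both $i\delta$ and $D$ are
at most $M^4\leq h$. Hence this prefix has length at least $h$, and $D$ divides $p=(M^4)!$.
\end{proof}

Notice also that in an $\ell$-free word every factor of length at least $h$ is irregular,
since a word of length $h=p\ell$ with period $p$ is an $\ell$-th power.

\begin{proof}[Proof of Lemma~\ref{coloring}]
Fix an $\ell$-free word $s\in\Sigma^m$, a number $t$, and regions $\alpha,\beta$ in the two
halves. By Lemma~\ref{shear}, for each pair $i<j$ there is at most one $o$ for which the
$i$-th and $j$-th $(b+o)$-blocks of region $\alpha$ coincide. The same holds for $o'$ and
region $\beta$. This excludes at most $M(M-1)$ among at least $M^2+1$ possible pairs
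$(o,o')$. Fix one of the remaining pairs. For the resulting $t$-option, the first $M$ blocks
are pairwise different in each of the two regions. In consequence, every word in
\[
 F_{\alpha,\beta}=\{s_\pi\mid\pi\neq\id\}
\]
differs from $s$ in region $\alpha$, in region $\beta$, and in no other region. So, as
$(\alpha,\beta)$ varies, we obtain $\ell^4$ pairwise disjoint sets, each having at most
$M^M$ elements.

Now color the words of $\Sigma^m$ independently at random: a word gets each of the colors
$0,1,2$ with probability $1/M$, and otherwise stays uncolored. For fixed $s$ and $t$, the
events ``all of $F_{\alpha,\beta}$ has color $t$'' are independent, and each has probability
at least $M^{-M^M}$. Thus the probability that for some $s$ and $t$ none of these events
occurs is at most
\[
 3\,|\Sigma|^m\,e^{-\ell^4M^{-M^M}}.
\]
By~\eqref{small} we have $m=\ell^{3+o(1)}$ and $\ell^4M^{-M^M}=\ell^{4-o(1)}$, so for large
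$\rho$ this is smaller than $1/2$. By Markov's inequality, more than a $6/M$ fraction of words
is colored with probability at most $1/2$. Hence some coloring has both required properties.
\end{proof}

\begin{lemma}\label{Q}
Let $|\Sigma|\geq2$. The language of $Q_t$ is contained in $L\cup\Col_t\cup\Few_t$. It
contains every long word of $L$ that is $\ell$-free.
\end{lemma}

\begin{proof}
Every run guesses a $t$-layout, and in Step~5 picks only triples of this layout. So its
output is $w_\pi$ for some $\pi\colon[M]\to[M]$. If $|S|>r$ after the check, then the layout
is valid by Lemma~\ref{check}, so $w_\pi\in L\cup\Col_t$. Otherwise the irregular words
$X_{\pi(i)}$ take at most $r$ values. Since $w_\pi$ has the same scale as the layout, this
means that $w_\pi\in\Few_t$.

For the second part, let $w\in L$ be long and $\ell$-free, and let $s$ be its signal. Take
the $t$-option $(\alpha,\beta,o,o')$ given for $s$ by Lemma~\ref{coloring}. For $i\in[M]$,
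let $X_i$ be the $i$-th $(b+t)$-block of $w$, let $Y_i$ be the $i$-th $(b+o)$-block of region
$\alpha$, and let $Z_i$ be the $i$-th $(b+o')$-block of region $\beta$. The words $X_i$ are
irregular, and they end before the signal starts. Taking the remaining parts of $w$ as
$U,V,W$, we obtain a $t$-layout with $w_\id=w$.

For $\pi\neq\id$, the signal of $w_\pi$ is $s_\pi$, which has color $t$. Moreover, $w_\pi$
agrees with $w$ after the first $\ell^4$ letters. Thus $w_\pi\in\Col_t$, and the layout is
valid. The program can guess this layout, keep the whole pool during the check
(Lemma~\ref{check}), and pick the triples in their original order.
\end{proof}

\paragraph{Intersecting the three languages.}

\begin{lemma}\label{disjoint}
The three sets $\Pow_t\cup\Col_t$ are pairwise disjoint, and so are the three sets $\Few_t$.
In consequence, $J_0\cap J_1\cap J_2=\emptyset$.
\end{lemma}

\begin{proof}
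The sets $\Pow_t$ are pairwise disjoint by~\eqref{powlen}, and the sets $\Col_t$ are pairwise
disjoint by definition. Suppose that a word $x\,u^{E(y)}z$ from some $\Pow_t$ is long, of
scale $\rho$. By~\eqref{large} and~\eqref{powlen} we have $E(\rho+1)<E(y+1)$, so
$E(y)\geq E(\rho+1)\geq\ell^5$. After removing the first $\ell^4$ letters, the word still
contains $u^\ell$. Hence it belongs to none of $\Col_0,\Col_1,\Col_2$.

Next, suppose that $w\in\Few_t\cap\Few_{t'}$, where $t<t'$. With every $i\in[M]$ associate
the pair consisting of the $i$-th $(b+t)$-block and the $i$-th $(b+t')$-block of $w$. There
are at most $r^2<M$ different pairs, so two indices have the same pair. By Lemma~\ref{shear},
the corresponding $(b+t')$-block is not irregular, contrary to $w\in\Few_{t'}$.

Thus a word belongs to $\Pow_t\cup\Col_t$ for at most one $t$, and to $\Few_t$ for at most
one $t$. So it belongs to at most two of the sets $J_t$.
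\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
An intersection of three higher-order languages is elementary by Lemma~\ref{upper}.
Conversely, let $L$ be elementary. The languages $L_t$ are higher-order by
Lemma~\ref{strat}.

If $|\Sigma|\geq2$, then $L\subseteq L_t\subseteq L\cup J_t$ by Lemmata~\ref{P} and~\ref{Q},
so $L=L_0\cap L_1\cap L_2$ by Lemma~\ref{disjoint}. If $|\Sigma|=1$, then no long word is
$\ell$-free, so $L\subseteq L_t\subseteq L\cup\Pow_t$ by Lemma~\ref{P}. Since $\Pow_0$ and
$\Pow_1$ are disjoint, $L=L_0\cap L_1=L_0\cap L_1\cap L_2$. In both cases the bound on
$L_t\setminus L$ is given by Lemma~\ref{sparse}.
\end{proof}

\section{Conclusions}

The nonemptiness algorithm shows that higher-order languages are elementary. We have proved
that, up to a set of words of density zero, this is the only restriction on them, and that
intersecting three of them gives all elementary languages. In particular, no pumping lemma
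for all higher-order languages can exclude an elementary language together with all its
supersets that add a set of density zero.

Two questions stay open. First, we do not know whether two grammars suffice over alphabets
with at least two letters. Our proof needs three, because a word can be an unwanted output
for two independent reasons. Second, the order of the grammars has to grow with the
complexity of the language, and we have made no attempt to find the smallest order that
suffices for languages in $m$\textsf{-EXPTIME}.

\begin{thebibliography}{99}
\bibitem{AK} K.~Asada and N.~Kobayashi. On word and frontier languages of unsafe higher-order
  grammars. In \emph{ICALP}, 2016.
\bibitem{BG} R.~V. Book and S.~A. Greibach. Quasi-realtime languages.
  \emph{Mathematical Systems Theory}, 4, 1970.
\bibitem{Damm} W.~Damm. The IO- and OI-hierarchies. \emph{Theoretical Computer Science}, 20,
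  1982.
\bibitem{Engelfriet} J.~Engelfriet. Iterated stack automata and complexity classes.
  \emph{Information and Computation}, 95, 1991.
\bibitem{IM} K.~Inaba and S.~Maneth. The complexity of tree transducer output languages.
  In \emph{FSTTCS}, 2008.
\bibitem{KIT} N.~Kobayashi, K.~Inaba, and T.~Tsukada. Unsafe order-2 tree languages are
  context-sensitive. In \emph{FoSSaCS}, 2014.
\bibitem{KS} G.~M. Kobele and S.~Salvati. The IO and OI hierarchies revisited.
  \emph{Information and Computation}, 243, 2015.
\bibitem{LW} L.~Y. Liu and P.~Weiner. An infinite hierarchy of intersections of context-free
  languages. \emph{Mathematical Systems Theory}, 7, 1973.
\bibitem{Minsky} M.~L. Minsky. \emph{Computation: Finite and Infinite Machines}.
  Prentice-Hall, 1967.
\bibitem{Ong} C.-H.~L. Ong. On model-checking trees generated by higher-order recursion
  schemes. In \emph{LICS}, 2006.
\bibitem{Parys} P.~Parys. Higher-order nonemptiness step by step. arXiv:2009.08174, 2020.
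\bibitem{Uezato} Y.~Uezato. Unsafe higher-order recursion schemes can generate
  non-context-sensitive word languages. arXiv:2612.15314, 2026.
\end{thebibliography}

\appendix
\section{Proof of Lemma~\ref{compile}}\label{app}

\paragraph{Semantics.}
We use the standard denotational semantics of grammars. The type $\otyp$ denotes the lattice
of subsets of $\Sigma^*$, and function types denote lattices of continuous functions. The
marker $\kw{e}$ denotes $\{\eps\}$, a letter $c$ denotes the function $A\mapsto cA$, choice
denotes union, and nonterminals denote the least solution of the rules.

A closed term of type $\otyp$ denotes the set of words that it generates. Let us recall why.
Generated words belong to the denotation by induction on the derivation. For the converse,
write $A\lhd T$ at type $\otyp$ if $T$ generates all words of $A$, and $A\lhd T$ at a
function type if $A'\lhd T'$ implies $A(A')\lhd T\,T'$. For fixed $T$ this relation contains
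the least element and is closed under directed suprema, and it is preserved when a rule is
applied backwards at the head of $T$. Thus every approximant of the least solution is related
to the corresponding nonterminal, and so $\sem{T}\lhd T$ for all closed terms $T$.

We may use $\lambda$-abstractions in terms, since an abstraction can be replaced by a fresh
nonterminal applied to its free variables, without changing the denotation. We may also use
least fixed points, given by nonterminals with rules
$\kw{fix}\,f\,\vec v\to f\,(\kw{fix}\,f)\,\vec v$.

\paragraph{Types.}
Fix a stratified program. The \emph{rank} of a variable is the largest number of strict edges
on a path that starts in it. Ranks do not increase along edges, and they decrease along
strict edges. By induction on $i$ we define types $\sigma_i$ and $\omega_i$, together with
the representation of program variables of rank $i$ by typed variables:
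\begin{itemize}
\item $\sigma_i=\tau_1\to\dots\to\tau_n\to\otyp$, where $\tau_1,\dots,\tau_n$ are the types of
  the variables $\vec v_i$ that represent all program variables of rank smaller than $i$; in
  particular $\sigma_0=\otyp$;
\item $\omega_i$ is the type taking $|\Gamma|$ arguments of type $\sigma_i\to\sigma_i$ and one
  argument of type $\sigma_i$, and returning $\sigma_i$;
\item a word variable $x$ of rank $i$ is represented by variables $x^0,\dots,x^i$ of types
  $\omega_0,\dots,\omega_i$; we write $x^{\leq j}$ for the list $x^0,\dots,x^j$;
\item a pool of rank $i$ is represented by a variable of type $\theta\to\otyp$, where $\theta$
  takes $k$ lists of arguments of types $\omega_0,\dots,\omega_i$, and returns $\otyp$.
\end{itemize}
Let $\vec v$ list all representing variables.

A word $c_1\dots c_n$ is encoded, at every type $\omega_j$, by
$\lambda(f_c)_{c\in\Gamma}.\,\lambda\kappa.\,f_{c_1}(\dots(f_{c_n}\,\kappa)\dots)$. A set of
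tuples is encoded by the function that maps $\kappa$ to the union of the values of $\kappa$
on the encodings of these tuples. Letters and concatenation are definable at every
$\omega_j$. So an expression $e$ whose variables have rank at least $j$ gives a term $e^j$
that encodes its value.

\paragraph{Translation.}
For a command $P$ and a term $T$ of type $\otyp$ we define a term $\tr(P,T)$ of type $\otyp$.
The abstractions over representing variables are meant to capture free variables of $T$,
while $\kappa$ is always fresh. By $i$ we denote the rank of $x$, $S$, or $y$, as appropriate.
\begin{align*}
 \tr(\kw{skip},T)&=T,\\
 \tr(x:=e,T)&=(\lambda x^{\leq i}.T)\,e^0\dots e^i,\\
 \tr(S:=\emptyset,T)&=(\lambda S.T)\,(\lambda\kappa.\ch{}),\\
 \tr(S:=S',T)&=(\lambda S.T)\,S',\\
 \tr(\kw{add}(S,x_1,\dots,x_k),T)&=
   (\lambda S.T)\,(\lambda\kappa.\ch{S\,\kappa,\ \kappa\,x_1^{\leq i}\dots x_k^{\leq i}}),\\
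 \tr(\kw{pick}(S,x_1,\dots,x_k),T)&=S\,(\lambda x_1^{\leq i}\dots x_k^{\leq i}.T),\\
 \tr(P;Q,\ T)&=\tr(P,\tr(Q,T)),\\
 \tr(P+Q,\ T)&=\ch{\tr(P,T),\tr(Q,T)},\\
 \tr(P^*,T)&=\kw{fix}\,(\lambda\kappa.\lambda\vec v.\ch{T,\tr(P,\kappa\,\vec v)})\,\vec v,\\
 \tr(\kw{for}\ y\ \kw{do}\ (P_c)_{c\in\Gamma},\ T)&=
   y^i\,\bigl(\lambda\kappa.\lambda\vec v_i.\tr(P_c,\kappa\,\vec v_i)\bigr)_{c\in\Gamma}\,
   (\lambda\vec v_i.T)\,\vec v_i .
\end{align*}
In the case of $\kw{pick}$, the copies of $x_j$ above its rank are dummy variables. The
inequalities between ranks guarantee that all the copies that are read exist, and that $S$
and $S'$ have the same type. So the terms are well typed.

For a valuation $\eta$ and a state $s$ of the program, let $\eta[s]$ be $\eta$ with the
variables $\vec v$ set to the encoding of $s$. We claim that
\[
 \sem{\tr(P,T)}_{\eta[s]}=
 \bigcup\bigl\{\sem{T}_{\eta[s']}\bigm|P\text{ has a run from }s\text{ to }s'\bigr\}.
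\]
The proof is by induction on $P$, for all $T$, $\eta$, and $s$. Atomic commands, composition,
and choice are immediate. For $P^*$, the $n$-th approximant of the fixed point, applied to the
encoding of $s$, is the union over runs with fewer than $n$ iterations; this follows by
induction on $n$. For a loop with $y=c_1\dots c_n$, the term denotes the same as
$F_{c_1}(\dots(F_{c_n}(\lambda\vec v_i.T))\dots)\,\vec v_i$, where $F_c$ is the argument
corresponding to $c$. The commands $P_c$ modify only variables of rank smaller than $i$, so
the whole change of the state is passed through $\vec v_i$. The claim follows by using the
induction hypothesis $n$ times.

Finally, let $T=\mathit{out}^0\,(\hat c)_{c\in\Gamma}\,\kw{e}$, where $\hat c$ is the letter
$c$ for $c\in\Sigma$, and the identity otherwise. As the right side of the starting rule we
take $\lambda\vec v.\tr(P,T)$, for the whole program $P$, applied to the encoding of the empty
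state. By the claim, this term denotes the language of the program. \qed

\end{document}
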